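# Uniform Lipschitz bounds for strongly competing Schrödinger systems by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noris, Tavares, Terracini and Verzini proved that bounded positive solutions of the Gross–Pitaevskii system with Dirichlet conditions are bounded in $C^{0,\alpha}(\overline\Omega)$ for every $\alpha<1$, uniformly in the competition parameter. We give a short proof of a stronger statement: a uniform Lipschitz bound up to the boundary, in every dimension and without symmetry of the coupling. The proof uses the maximum principle and the gradient estimate for Poisson's equation. It uses no monotonicity formula, blow-up limit or Liouville theorem. We also recover their convergence theorems and their variant with $L^2$ forcing.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain, let $k\ge2$ and $\beta>0$, and let $a_{ij}$ ($i\ne j$) be measurable functions with $1\le a_{ij}\le\Lambda$. We consider weak solutions $U=(u_1,\dots,u_k)$ of

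$$
-\Delta u_i=f_i-G_i,\qquad G_i:=\beta u_i\sum_{j\ne i}a_{ij}u_j^2,\qquad 0\le u_i\in H^1_0(\Omega)\cap L^\infty(\Omega). \tag{1}
$$

Any positive lower bound on the $a_{ij}$ can be normalized to $1$ by changing $\beta$. The Gross–Pitaevskii system is the case of constant symmetric $a_{ij}$ and $f_i=\omega_iu_i^3-\lambda_{i,\beta}u_i$, with $\lambda_{i,\beta}$ bounded.

### Previous results

The main theorem of Noris, Tavares, Terracini and Verzini [NTTV, Theorem 1.1] concerns the Gross–Pitaevskii system for $N=2,3$. It says that a family of positive solutions bounded in $L^\infty(\Omega)$ is bounded in $C^{0,\alpha}(\overline\Omega)$ for every $\alpha<1$, uniformly in $\beta$. They also show that limits as $\beta\to\infty$ are Lipschitz. Earlier, Caffarelli and Lin [CL] had treated minimizers, and Wei and Weth [WW] had proved equicontinuity for $N=2$.

The proof in [NTTV] is by blow-up, following [CTV]. It uses the Alt–Caffarelli–Friedman (ACF) monotonicity formula, a perturbed ACF formula, several Liouville theorems and Almgren's frequency formula. Soave, Tavares, Terracini and Zilio [STTZ] extended the theorem to all dimensions and more general systems by the same scheme. Blow-up and Liouville theorems remain the method in recent work such as [G].

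Soave and Zilio [SZ] proved uniform *interior* Lipschitz bounds for symmetric coupling and $|f_i|\le Cu_i$, when $N\le4$ (or in any dimension if $f_i\le0$). They left the estimate up to the boundary open. Dias and Tavares [DT] extended the interior estimate to operators with variable coefficients. Both proofs take the Hölder theorem as an input and add further monotonicity formulas. For couplings of Lotka–Volterra type, Zhang [Z] obtained global Lipschitz bounds without symmetry, by blow-up and an ACF-type formula.

### Results

**Theorem A.** *There is a constant $C=C(\Omega,k,\Lambda)$ such that, for every $\beta>0$, every solution of (1) with $f_i\in L^\infty(\Omega)$ satisfies*

$$
\max_i\|\nabla u_i\|_{L^\infty(\Omega)}\le C\max_i\|f_i\|_{L^\infty(\Omega)}.
$$

Under the hypotheses of [NTTV, Theorem 1.1], the functions $f_i=\omega_iu_i^3-\lambda_{i,\beta}u_i$ are uniformly bounded. So Theorem A contains that theorem, for any number of components, and adds the endpoint $\alpha=1$.

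The main contribution is the proof, which is complete in Sections 2 and 3. To my knowledge the statement is also new: it holds up to the boundary, in every dimension, for arbitrary bounded $f_i$, and without $a_{ij}=a_{ji}$. It concerns the Dirichlet problem, and we do not reprove the purely local estimates of [SZ, DT].

Section 4 derives the convergence statements of [NTTV]. That paper also has a variant with $L^2$ forcing and a restricted range of exponents [NTTV, Theorem 1.3]. It follows from the next theorem, in which $[\,\cdot\,]_\alpha$ denotes the Hölder seminorm on $\overline\Omega$.

**Theorem B.** *Let $N\in\{2,3\}$ and $0<\alpha<2-N/2$, and let $a_{ij}=a_{ji}$ be constants. Then every solution of (1) with $f_i\in L^2(\Omega)$ satisfies*

$$
\max_i[u_i]_\alpha\le C\max_i\|f_i\|_{L^2(\Omega)},
$$

*where $C$ depends only on $\Omega$, $\alpha$, $k$ and $(a_{ij})$.*

We prove this in Section 5. That proof keeps the blow-up framework of [NTTV], but needs only one choice of scale and no ACF formula. Theorem A does not depend on it.

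### The idea and its sources

The key is Lemma 2. For nonnegative, almost subharmonic functions $u,v$, it bounds the two-point product $u(x)v(y)$ in terms of the maximum of $uv$. It replaces the ACF formula. Combined with a quadratic barrier, it bounds $G_i$ by a small, decaying function of $u_i$ alone. This decouples the system, and a scalar argument finishes the proof.

Lemma 1 is the doubling of variables of Ishii and Lions [IL], in the form corresponding to reflection coupling [LR]; see also [AC]. Doubling of variables was used in place of a monotonicity formula for the infinity Laplacian in [ATU]. A different route to two-phase Lipschitz bounds is in [DS]. I have not found Lemma 2 in the literature. Our barrier is a crude form of the decay estimate [CTV, Lemma 4.4], and the scalar step is in the spirit of the one-phase estimates of [BCN].

### Standard facts

Differential inequalities are meant in the sense of distributions. Solutions are extended by zero outside $\Omega$, and $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$. Besides the weak comparison principle, the proof of Theorem A uses three facts.

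**(F1)** If $z\in H^1_0(\Omega)$ and $\Delta z\in L^\infty(\Omega)$, then $z\in C^1(\overline\Omega)$ ([GT, Theorem 9.15] and Sobolev embedding).

**(F2)** A continuous function $z$ with $\Delta z\ge c>0$ near a point has no local maximum at that point.

**(F3)** There is $K=K(N)\ge1$ such that, for $z\in C^1(B_\rho(x))$,

$$
|\nabla z(x)|\le K\Big(\rho^{-1}\sup_{B_\rho(x)}|z-z(x)|+\rho\,\|\Delta z\|_{L^\infty(B_\rho(x))}\Big)
$$

([GT, Theorem 3.9] and mollification).

## 2. Two lemmas

**Lemma 1.** *Suppose that $a(x')+b(y')-\varphi(|x'-y'|)$ has a local maximum at $(x,y)$, where $r=|x-y|>0$. Suppose that, near the relevant points, $a,b\in C^1$, $\varphi\in C^2$, $\Delta a\ge A$ and $\Delta b\ge B$, with $A,B$ continuous. Then*

$$
|\nabla a(x)|=|\nabla b(y)|=|\varphi'(r)|\qquad\text{and}\qquad A(x)+B(y)\le4\varphi''(r).
$$

*Proof.* The first assertion is the first-order condition. For the second, let $e=(x-y)/r$ and let $Rh=h-2(h\cdot e)e$ be the reflection in $e^\perp$. Then $(x+h)-(y+Rh)=(r+2h\cdot e)e$. So

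$$
h\mapsto a(x+h)+b(y+Rh)-\varphi(r+2h\cdot e)
$$

has a local maximum at $h=0$. Its Laplacian is at least $A(x+h)+B(y+Rh)-4\varphi''(r+2h\cdot e)$. By (F2), this continuous function cannot be positive at $h=0$. ∎

Given $D>0$, we will twice use the function $\gamma(r)=r-r^2/(4D)$. On $[0,D]$ it satisfies

$$
\frac r2\le\gamma(r)\le r,\qquad \gamma'\ge\frac12,\qquad \gamma''=-\frac1{2D}.
$$

**Lemma 2 (product estimate).** *Let $L,F,D>0$. Let $u,v:\mathbb R^N\to[0,\infty)$ be $L$-Lipschitz and vanish outside a compact set $Q$ of diameter at most $D$. Suppose that each of them is $C^1$ and has Laplacian at least $-F$ on the set where it is positive. Put $m=\max\sqrt{uv}$. Then*

$$
\sqrt{u(x)v(y)}\le m+\sqrt{LFD}\;|x-y|\qquad\text{for all }x,y\in\mathbb R^N.
$$

*Proof.* Put $\varepsilon=\sqrt{LFD}$ and

$$
\mu=\max_{x,y\in Q}\Big(\sqrt{u(x)v(y)}-\varepsilon\gamma(|x-y|)\Big).
$$

It suffices to show that $\mu\le m$. Suppose $\mu>m$, let $(x,y)$ be a maximum point, and set $\varphi=\mu+\varepsilon\gamma$. Then $r=|x-y|>0$ and $u(x)v(y)=\varphi(r)^2>0$. In particular $x$ and $y$ are interior points of $Q$, and

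$$
\log u(x')+\log v(y')-2\log\varphi(|x'-y'|)
$$

has a local maximum, equal to $0$, at $(x,y)$.

We have $\Delta\log u\ge-F/u-|\nabla\log u|^2$, and likewise for $v$. Below, $\varphi$ and its derivatives are evaluated at $r$. Lemma 1 gives $|\nabla\log u(x)|=|\nabla\log v(y)|=2\varphi'/\varphi$ and

$$
-\frac F{u(x)}-\frac F{v(y)}-8\Big(\frac{\varphi'}{\varphi}\Big)^2\le 8\frac{\varphi''}{\varphi}-8\Big(\frac{\varphi'}{\varphi}\Big)^2.
$$

The quadratic terms cancel, leaving

$$
\frac F{u(x)}+\frac F{v(y)}\ge\frac{4\varepsilon}{D\varphi}. \tag{2}
$$

On the other hand,

$$
\varphi^2=u(x)v(y)\le(u(y)+Lr)\,v(y)\le m^2+Lr\,v(y),
$$

while $\varphi^2-m^2\ge(\varphi-m)\varphi>\varepsilon r\varphi/2$. Hence $v(y)>\varepsilon\varphi/(2L)$, and by symmetry $u(x)>\varepsilon\varphi/(2L)$. So the left side of (2) is strictly less than $4LF/(\varepsilon\varphi)=4\varepsilon/(D\varphi)$, a contradiction. ∎

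## 3. Proof of Theorem A

**Normalization.** Let $F=\max_i\|f_i\|_\infty$ and $L=\max_i\|\nabla u_i\|_\infty$. By (F1), $L$ is finite. Let $w\in H^1_0(\Omega)$ solve $-\Delta w=1$. Since $-\Delta u_i\le F$, comparison and (F1) give

$$
u_i\le Fw\le C_\Omega F\,d,
$$

where we take $C_\Omega\ge\operatorname{diam}\Omega$. We may assume $L>0$, and hence $F>0$. Put

$$
\varepsilon=(C_\Omega F/L)^{1/2}.
$$

We must bound $\varepsilon$ from below, so we may assume $\varepsilon\le1$.

Replace $u_i(x)$ by $u_i(\ell x)/(L\ell)$ and $\Omega$ by $\Omega/\ell$, where $\ell=(\beta L^2)^{-1/4}$. We keep the same notation, and let $D$ be the diameter of the new domain. Now (1) holds with

$$
\beta=1,\qquad\max_i\|\nabla u_i\|_\infty=1,\qquad |f_i|\le\varepsilon^2/D,\qquad u_i\le\varepsilon^2d. \tag{3}
$$

In particular each $u_i$ is $1$-Lipschitz on $\mathbb R^N$. We show that (3) is impossible when $\varepsilon$ is small in terms of $N,k,\Lambda$.

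**Step 1: an inequality for two components.** Let $u=u_i$ and $v=u_j$ with $i\ne j$, and let $m=\max\sqrt{uv}$. We claim that

$$
uv\Big(1+\frac{u^4}{32N}\Big)\le(m+\varepsilon u)^2\qquad\text{in }\Omega. \tag{4}
$$

Fix $x$ with $t=u(x)>0$, and put $B=B_{t/2}(x)$ and $V=tv$. Since $u$ is $1$-Lipschitz, $\overline B\subset\Omega$ and $u>t/2$ in $B$. Lemma 2 gives

$$
V\le(m+\varepsilon t/2)^2\quad\text{on }\overline B.
$$

The equation for $v$, together with $t\le\varepsilon^2D$, gives

$$
\Delta V\ge u^2V-\varepsilon^4\quad\text{in }B.
$$

Define $c$ by $2Nc=t^2V(x)/4-\varepsilon^4$. Then

$$
\max_{\overline B}V\ge V(x)+ct^2/4.
$$

This is trivial if $c\le0$. If $c>0$, let $z$ maximize $V-c|\cdot-x|^2$ on $\overline B$, so that $V(z)\ge V(x)+c|z-x|^2$ and $V(x)>0$. If $z$ were in $B$, we would have $u(z)^2V(z)-\varepsilon^4>2Nc$, contradicting (F2). So $|z-x|=t/2$, as required.

Comparing the two bounds for $\max_{\overline B}V$ gives

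$$
V(x)\Big(1+\frac{t^4}{32N}\Big)\le\Big(m+\frac{\varepsilon t}2\Big)^2+\frac{\varepsilon^4t^2}{8N}\le(m+\varepsilon t)^2,
$$

which is (4). It also holds with $u$ and $v$ exchanged.

**Step 2: decoupling.** Suppose $m>0$, and take a point where $uv=m^2$. By symmetry we may assume $u\ge m$ there. At this point (4) gives

$$
\frac{m^2u^4}{32N}\le2\varepsilon mu+\varepsilon^2u^2\le3\varepsilon u^2.
$$

Hence $m^4\le m^2u^2\le96N\varepsilon$. So $m^4\le 96N\varepsilon$ in all cases. Inserting this in (4) and its symmetric version, we obtain, with $C=C(N)$,

$$
uv\le\frac{C\sqrt\varepsilon}{(1+u)^2}\qquad\text{and}\qquad uv\le\frac{C\sqrt\varepsilon}{(1+v)^2}\qquad\text{in }\Omega.
$$

The second bound gives $uv^2\le C\sqrt\varepsilon$ everywhere. Where $u\ge1$, the first gives $uv^2\le(uv)^2\le C^2\varepsilon(1+u)^{-4}$. Summing over $j\neq i$, we find $C_1=C_1(N,k,\Lambda)\ge1$ such that

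$$
0\le G_i\le\frac{C_1\sqrt\varepsilon}{(1+u_i)^3}. \tag{5}
$$

**Step 3: small oscillation.** Let $\theta=1/(6K)$, with $K$ from (F3). Suppose, for a contradiction, that

$$
C_1\sqrt\varepsilon\le\theta^3/16. \tag{6}
$$

In particular $\varepsilon^2\le\theta/2$. We claim that each component $u=u_i$ satisfies

$$
|u(x)-u(y)|\le\theta+\theta|x-y|\qquad\text{for }x,y\in\overline\Omega. \tag{7}
$$

Let $\psi(t)=t+\theta t/(1+t)$. For $t\ge0$ we have

$$
t\le\psi(t)\le t+\theta,\qquad1\le\psi'\le2,\qquad\psi''=-2\theta(1+t)^{-3}.
$$

It suffices to show that $u(x)-\psi(u(y))-\theta\gamma(|x-y|)\le0$ on $\overline\Omega\times\overline\Omega$.

Suppose this function has a positive maximum at $(x,y)$. Then $x\ne y$, and $x\in\Omega$ because $u(x)>0$. Also $y\in\Omega$, since otherwise (3) would give $u(x)\le\varepsilon^2|x-y|\le\theta\gamma(|x-y|)$. By (3) and (5),

$$
\Delta u\ge-\frac{\varepsilon^2}D,\qquad
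\Delta\big(-\psi(u)\big)\ge-\frac{2\varepsilon^2}D+\frac{2\big(\theta|\nabla u|^2-C_1\sqrt\varepsilon\big)}{(1+u)^3}.
$$

Apply Lemma 1 with $a=u$, $b=-\psi(u)$ and $\varphi=\theta\gamma$. Its first assertion gives $|\nabla u(y)|=\theta\gamma'/\psi'\ge\theta/4$. By (6), the last fraction above is therefore nonnegative at $y$. The second assertion now gives

$$
-\frac{3\varepsilon^2}D\le4\theta\gamma''=-\frac{2\theta}D.
$$

This contradicts $\varepsilon^2\le\theta/2$, and (7) follows.

**Step 4: conclusion.** Let $x\in\Omega$ and $\rho=\min\{1,d(x)\}$. Then $|u-u(x)|\le2\theta\rho$ on $B_\rho(x)$. If $\rho=1$, this follows from (7). If $\rho=d(x)$, it holds because $0\le u\le2\varepsilon^2\rho$ on that ball, by (3). Moreover,

$$
\rho\|\Delta u\|_\infty\le C_1\sqrt\varepsilon+\varepsilon^2\le\theta.
$$

By (F3), $|\nabla u(x)|\le3K\theta=1/2$. This holds for every $x$ and every component, contradicting (3).

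So (6) fails, that is, $\varepsilon>\varepsilon_0:=\big(\theta^3/(16C_1)\big)^2$. In the original variables, $L\le C_\Omega\varepsilon_0^{-2}F$. ∎

This completes the proof of Theorem A, and hence of [NTTV, Theorem 1.1].

## 4. The limit $\beta\to\infty$

Once uniform convergence is known, the passage to the limit is routine. The argument is essentially that of [NTTV].

**Lemma 3.** *Let $U_n$ be continuous nonnegative weak solutions of the equations in (1) in an open set $O$, with $\beta_n\to\infty$. Suppose that $U_n\to U$ locally uniformly and $f_{i,n}\rightharpoonup f_i$ in $L^2(O)$. Then:*

1. *for $i\ne j$, $u_iu_j=0$ and $\beta_nu_{i,n}^2u_{j,n}^2\to0$ in $L^1_{\rm loc}(O)$;*
2. *$-\Delta u_i=f_i$ in $\{u_i>0\}$;*
3. *$U_n\to U$ in $H^1_{\rm loc}(O)$.*

*If $O=\Omega$, $u_{i,n}\in H^1_0(\Omega)$ and the convergence is uniform, then "loc" can be omitted.*

*Proof.* Testing the equation with a cutoff function shows that $G_{i,n}$ is bounded in $L^1_{\rm loc}$. Dividing by $\beta_n$ gives $u_iu_j=0$. So $\min\{u_{i,n},u_{j,n}\}\to0$ locally uniformly, and

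$$
\beta_nu_{i,n}^2u_{j,n}^2\le\min\{u_{i,n},u_{j,n}\}\,(G_{i,n}+G_{j,n})\to0\quad\text{in }L^1_{\rm loc}.
$$

This proves 1. It also shows that $u_{i,n}G_{i,n}\to0$ in $L^1_{\rm loc}$. Hence $G_{i,n}\to0$ in $L^1_{\rm loc}(\{u_i>0\})$, which proves 2.

For 3, let $z=u_{i,n}-u_{i,l}$ and let $\eta$ be a cutoff function. Since $\Delta z$ is bounded in $L^1_{\rm loc}$,

$$
\int\eta|\nabla z|^2=\frac12\int z^2\Delta\eta-\int\eta z\,\Delta z\to0\qquad\text{as }n,l\to\infty.
$$

In the Dirichlet case, test the equation with $\min\{u_{i,n}/s,1\}$ and let $s\downarrow0$. This gives $\int_\Omega G_{i,n}\le\int_\Omega|f_{i,n}|$. The same argument then works on all of $\Omega$, with $\eta=1$. ∎

Now take an $L^\infty$-bounded family of nonnegative solutions of the Gross–Pitaevskii system with $\beta\to\infty$. By Theorem A and the Arzelà–Ascoli theorem, a subsequence converges in $C^{0,\alpha}(\overline\Omega)$, for every $\alpha<1$, to a limit that is Lipschitz on $\overline\Omega$. We may assume $\lambda_{i,\beta}\to\lambda_i$. By Lemma 3 the convergence also holds in $H^1(\Omega)$, and for $i\ne j$,

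$$
u_iu_j=0,\qquad\beta\int_\Omega u_{i,\beta}^2u_{j,\beta}^2\to0,\qquad-\Delta u_i+\lambda_iu_i=\omega_iu_i^3\ \text{ in }\{u_i>0\}.
$$

This is [NTTV, Theorem 1.2]. In the same way, Theorem B and Lemma 3 give [NTTV, Theorems 1.3 and 1.4], where $f_i$ contains an additional term bounded in $L^2$.

## 5. Forcing in $L^2$: proof of Theorem B

We use the standard estimate $[z]_\alpha\le C\|z\|_{H^2}\le C'\|\Delta z\|_{L^2}$ for $z\in H^1_0(\Omega)$ with $\Delta z\in L^2$ ([GT, Theorem 8.12] and Sobolev embedding). We write $\operatorname{avg}_B$ for the mean over $B$, and pass to subsequences without comment.

Suppose the theorem fails. Multiplying a solution by a positive constant only changes $\beta$ and the $f_i$. So there are solutions $U_n$ with $\max_i[u_{i,n}]_\alpha=1$ and $\|f_{i,n}\|_{L^2}\to0$. Comparison with the solution $z\in H^1_0(\Omega)$ of $-\Delta z=|f_{i,n}|$ gives $u_{i,n}\le o(1)\,d^\alpha$.

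After relabelling, there are points with

$$
u_{1,n}(x_n)-u_{1,n}(y_n)\ge r_n^\alpha/2,\qquad r_n=|x_n-y_n|\in(0,\operatorname{diam}\Omega].
$$

It follows that $d(x_n)/r_n\to\infty$. Replace $U_n(x)$ by $r_n^{-\alpha}U_n(x_n+r_nx)$. The new functions solve (1), with new parameters $\beta_n$, in domains that eventually contain any given ball. They satisfy $[u_{i,n}]_\alpha\le1$ and $u_{1,n}(0)\ge1/2$. The $L^2$ norm of the forcing is multiplied by $r_n^{2-\alpha-N/2}$, so it still tends to $0$.

The functions $u_{i,n}-u_{i,n}(0)$ converge locally uniformly to subharmonic functions $w_i$ with $|w_i(x)|\le|x|^\alpha$. By construction $w_1$ is not constant. So, by the classical Liouville theorem,

$$
w_1\text{ is not harmonic in }\mathbb R^N. \tag{8}
$$

Testing the equation for $u_{i,n}-u_{i,n}(x)$ with a cutoff function supported in $B_{2R}(x)$ gives

$$
\limsup_{n\to\infty}\ \operatorname{avg}_{B_R(x)}G_{i,n}\le CR^{\alpha-2}\qquad\text{for all }x\in\mathbb R^N,\ R>0. \tag{9}
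$$

Let $t_n=\max_iu_{i,n}(0)$. There are three cases.

**Case 1: $t_n\to\infty$.** Say $t_n=u_{j,n}(0)$, and put $\kappa_n=\beta_nt_n^2$. On any fixed ball, for large $n$, we have $u_{j,n}\ge t_n/2$ and all components are at most $2t_n$. Hence

$$
\kappa_nu_{i,n}/4\le G_{i,n}\le C\kappa_nu_{i,n}\qquad\text{for }i\ne j. \tag{10}
$$

We may assume that each index $i$ is either *large*, meaning $u_{i,n}(0)\ge1/2$ for all $n$, or *small*, meaning $u_{i,n}(0)<1/2$ for all $n$. The index $1$ is large.

Let $i\ne j$ be large. Since $w_i$ is subharmonic, $\operatorname{avg}_{B_R}u_{i,n}\ge u_{i,n}(0)-o(1)\ge u_{i,n}(0)/2$ for large $n$. By (9) and (10), $\limsup_n\kappa_nu_{i,n}(0)\le CR^{\alpha-2}$ for every $R$. Since $u_{i,n}(x)\le(1+2|x|^\alpha)u_{i,n}(0)$, it follows that $\kappa_nu_{i,n}\to0$ locally uniformly.

If $j\ne1$, this and (10) give $G_{1,n}\to0$ locally uniformly. If $j=1$, then on any fixed ball, for large $n$,

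$$
G_{1,n}\le2\Lambda\sum_{i\ne1}(\kappa_nu_{i,n})\,\frac{u_{i,n}}{t_n}.
$$

When $i$ is a large index, the first factor tends to $0$ and the second is bounded. When $i$ is a small index, the first is bounded in $L^1$ by (9) and (10), and the second tends uniformly to $0$. Either way $G_{1,n}\to0$ in $L^1_{\rm loc}$, contradicting (8).

In the remaining cases $t_n$ is bounded. Then $U_n\to U$ locally uniformly, and $u_1$ is not harmonic.

**Case 2: $t_n$ is bounded and $\beta_n\to\beta<\infty$.** Now $\Delta u_i=G_i$ in $\mathbb R^N$. Since $u:=u_1$ is not harmonic, $\beta>0$ and some other component $v$ is not identically zero. By (9),

$$
\operatorname{avg}_{B_R(x)}u_iu_j^2\le CR^{\alpha-2}\qquad\text{for }i\ne j. \tag{11}
$$

Each product $u_iu_j^2$ with $i\neq j$ is bounded. Indeed, if $u_j(x)\ge2$, then $u_j\ge u_j(x)/2$ on $B_1(x)$. Since $u_i$ is subharmonic, $u_i(x)u_j(x)^2\le4\operatorname{avg}_{B_1(x)}u_iu_j^2\le C$. If $u_i(x)\ge2$, the same argument applies because $u_j^2$ is subharmonic. Otherwise the product is at most $8$.

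Therefore $\Delta U$ is bounded, and $U$ is globally Lipschitz by (F3). Also $(uv)^3=uv^2\cdot u^2v$ is bounded.

Apply Lemma 2 to $(u-s|x|^2)^+$ and $(v-s|x|^2)^+$, and let $s\downarrow0$. We may take $F=2Ns$ and $D=O(s^{-1/(2-\alpha)})$. Then $FD\to0$ and the Lipschitz constants stay bounded. We obtain

$$
u(x)v(y)\le\sup uv\qquad\text{for all }x,y.
$$

As neither function vanishes identically, both are bounded.

For any $x$, boundedness and the mean value inequality give

$$
\limsup_{R\to\infty}\operatorname{avg}_{B_R}(\sup u-u)=\limsup_{R\to\infty}\operatorname{avg}_{B_R(x)}(\sup u-u)\le\sup u-u(x).
$$

So $\operatorname{avg}_{B_R}(\sup u-u)\to0$, and likewise for $v$. Hence $\operatorname{avg}_{B_R}uv^2\to(\sup u)(\sup v)^2>0$, contradicting (11).

**Case 3: $t_n$ is bounded and $\beta_n\to\infty$.** By Lemma 3, $U$ is harmonic outside $Z=\{U=0\}$ and $U_n\to U$ in $H^1_{\rm loc}$. Moreover,

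$$
W_n:=\frac{\beta_n}4\sum_{i\ne j}a_{ij}u_{i,n}^2u_{j,n}^2\to0\quad\text{in }L^1_{\rm loc}.
$$

We have $\sum_iu_{i,n}G_{i,n}=4W_n$. By the symmetry of $a_{ij}$, also $\sum_iG_{i,n}\nabla u_{i,n}=\nabla W_n$.

Test the equations with $\eta u_{i,n}$ and with $X\cdot\nabla u_{i,n}$, where $\eta$ and the vector field $X$ are smooth and compactly supported. Summing over $i$ and passing to the limit gives

$$
\Delta|U|^2=2|\nabla U|^2,\qquad\int|\nabla U|^2\operatorname{div}X=2\sum_{p,q}\int\partial_pU\cdot\partial_qU\,\partial_pX_q.
$$

Let $x_0\in Z$. In polar coordinates $x=x_0+r\sigma$, with $\sigma\in S=S^{N-1}$, put

$$
H(r)=\int_S|U|^2\,d\sigma,\qquad E(r)=r^{2-N}\int_{B_r(x_0)}|\nabla U|^2.
$$

Both functions are locally absolutely continuous on $(0,\infty)$. Radial test functions and radial vector fields in the two identities give, for almost every $r$,

$$
rH'=2E=2\int_SU\cdot r\partial_rU\,d\sigma,\qquad rE'=2\int_S|r\partial_rU|^2\,d\sigma.
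$$

These yield an identity of Weiss type [W]:

$$
\Big(r\frac d{dr}\Big)^2\big(r^{-2\alpha}H\big)=4r^{-2\alpha}\int_S|r\partial_rU-\alpha U|^2\,d\sigma.
$$

Thus $r^{-2\alpha}H$ is a convex function of $\log r\in\mathbb R$. It is bounded, because $u_i(x)\le|x-x_0|^\alpha$. So it is constant, and $U$ is homogeneous of degree $\alpha$ about $x_0$.

As in [NTTV], $Z$ is therefore a cone about each of its points, so it contains the line through any two of them. Hence $Z$ is empty or a proper affine subspace. If $Z$ is empty or has codimension at least two, it is removable for continuous harmonic functions, so $u_1$ is harmonic. If $Z$ is a hyperplane, odd reflection from each side and Liouville's theorem give $u_1\equiv0$. Both conclusions contradict (8). ∎
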